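\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\qu}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Im}{\IM}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1:}\ }
\newcommand{\subhead}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent}

\begin{document}

{\Large\bf
\begin{flushleft}
Majorization in de~Branges spaces. A short proof of the
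$\ell^\infty$-embedding theorems
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{abstract}
\noindent
Baranov and Woracek proved that the Banach space generated in a de~Branges space
$\mc H(E)$ by the majorant $|E(z)|/|z+i|$ contains $\ell^\infty$ if majorization is
required on the real line or, under a condition on $E$, on the imaginary half-line.
We deduce both results from one elementary dichotomy, valid for every domain of
majorization: the space either is $\mc H(E)$ with an equivalent norm, or contains
almost isometric copies of $\ell^\infty$. This also answers a question of theirs.
\end{abstract}
\begin{flushleft}
{\small{\bf AMS Classification Numbers:} 46E15, 46E22, 46B25}
\end{flushleft}

\section{Introduction}

For an entire function $F$ put $F^\#(z):=\qu{F(\bar z)}$. A Hermite--Biehler function
is an entire function $E$ with $|E^\#|<|E|$ in the open upper half-plane $\bb C^+$.
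The de~Branges space which it generates is the Hilbert space
\[
 \mc H=\mc H(E):=\Big\{F\text{ entire}:\ \frac FE,\frac{F^\#}E\in H^2(\bb C^+)\Big\},
 \qquad \|F\|_{\mc H}^2:=\int_{\bb R}\Big|\frac{F(x)}{E(x)}\Big|^2dx\,.
\]
The map $F\mapsto F^\#$ preserves the norm, and $F(w)=(F,K_w)_{\mc H}$ for
$F\in\mc H$, $w\in\bb C$, where
\begin{equation}\label{kernel}
 K_w(z)=\frac{\qu{E(w)}\,E(z)-\qu{E^\#(w)}\,E^\#(z)}{2\pi i(\bar w-z)}\,,
\end{equation}
cf.\ \cite{dB}. The function $\nabla_{\!\mc H}(z):=\|K_z\|_{\mc H}$ is continuous.
In terms of the inner function $\Theta:=E^{-1}E^\#$ it is given by
\begin{equation}\label{nabla}
 \frac{\nabla_{\!\mc H}(z)^2}{|E(z)|^2}=\frac{1-|\Theta(z)|^2}{4\pi\Im z},
 \qquad z\in\bb C^+.
\end{equation}

In \cite{BW1}, A.\,Baranov and H.\,Woracek used majorization to describe
dB-subspaces of $\mc H$, i.e.\ subspaces which are de~Branges spaces in the norm of
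$\mc H$. Given a positive function $\mf m$ on a nonempty set
$D\subseteq\bb C^+\cup\bb R$, write
\[
 [F](z):=\frac{\max\{|F(z)|,|F^\#(z)|\}}{\mf m(z)},\qquad p(F):=\sup_{z\in D}\,[F](z)\,.
\]
The object of their sequel \cite{BW2} is the Banach space
\[
 R_{\mf m}(\mc H):=\{F\in\mc H:\,p(F)<\infty\},\qquad
 \|F\|_{\mf m}:=\max\{\|F\|_{\mc H},p(F)\}\,,
\]
and its main results concern restrictions of the majorant
\[
 \mf m_E(z):=\frac{|E(z)|}{|z+i|}\,.
\]
They say that $R_{\mf m}(\mc H)$ contains $\ell^\infty$ if $D=i[1,\infty)$ and $\Theta$
is small along a suitable sequence, and for every infinite dimensional $\mc H$ if
$D=\bb R$, cf.\ \cite[Theorems 3.2, 3.10]{BW2}. A companion result,
\cite[Theorem 3.1]{BW2}, determines when $R_{\mf m}(\mc H)=\mc H$ for $D=i[1,\infty)$.
The embeddings come from three separate constructions of explicit series of kernels.
These rest on lacunary sequences of points and, depending on the case, on Riesz
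sequences of kernels and an auxiliary operator on sequence spaces.

Our starting point is that the individual kernels need not be chosen at all. In the
linear span of the kernels, the functions which are $o(\mf m_E)$ at infinity have
codimension at most two. Therefore, as soon as $R_{\mf m}(\mc H)\neq\mc H$, the seminorm
$p$ is unbounded on the $\mc H$-unit ball of this subspace, and a gliding hump produces
$\ell^\infty$. The gliding hump is classical, cf.\ \cite{BP}. The closest version known
to us is K.-M.\,Perfekt's \cite[Theorem 3.1]{P}, which extracts a $c_0$-basis from a
normalized sequence in a little-$o$ space tending to zero in a weaker norm. For related
results on weighted spaces of analytic functions see \cite{KW,BoW}. What we add is the
codimension argument, which supplies such a sequence without estimates. The price is
that our embedding is not explicit.

The paper is organized as follows. In Section 2 we prove the dichotomy,
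Theorem \ref{dich}. In Section 3 we decide which alternative occurs for the two domains
above. This gives all three theorems of \cite{BW2} just mentioned, and settles the
question in \cite[Remark 3.3]{BW2}. No result of \cite{BW1,BW2} is used. Besides the
facts recalled above, we need only the Uniform Boundedness Principle, elementary Hilbert
space theory, and the factorization of inner functions.

As in \cite{BW2}, Hermite--Biehler functions are assumed to have no real zeros; that is,
the elements of a de~Branges space have no common real zero. Hence $\mf m_E$ is
continuous and positive on $\bb C^+\cup\bb R$. References to \cite{BW2} are to its arXiv
version.

\section{A dichotomy for the Banach space $R_{\mf m}(\mc H)$}

Throughout this section $\mc H=\mc H(E)$ is a de~Branges space, $D$ is any nonempty
subset of $\bb C^+\cup\bb R$, and $\mf m:=\mf m_E|_D$. For fixed $z\in D$ the map
$F\mapsto[F](z)$ is a continuous seminorm on $\mc H$, since
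\begin{equation}\label{point}
 [F](z)\leq\frac{\nabla_{\!\mc H}(z)}{\mf m(z)}\,\|F\|_{\mc H}\,.
\end{equation}

\begin{theorem}\label{dich}
The following hold.
\begin{enumerate}[$(i)$]
\item If $\nabla_{\!\mc H}/\mf m$ is bounded on $D$, then $R_{\mf m}(\mc H)=\mc H$, and
 the norms $\|.\|_{\mf m}$ and $\|.\|_{\mc H}$ are equivalent.
\item Otherwise $R_{\mf m}(\mc H)\neq\mc H$, and for each $\epsilon\in(0,1)$ there is a
 linear map $\Psi:\ell^\infty\to R_{\mf m}(\mc H)$ with
 \[
  (1-\epsilon)\|a\|_\infty\leq\|\Psi a\|_{\mf m}\leq(1+\epsilon)\|a\|_\infty,
  \qquad a\in\ell^\infty.
 \]
 Consequently, $R_{\mf m}(\mc H)$ is nonseparable and nonreflexive.
\end{enumerate}
\end{theorem}

The de~Branges structure enters through the next lemma. Set
\[
 V:=\spn\{K_w:\,w\in\bb C\},\qquad V_0:=\{F\in V:\,zF\in V\}\,,
\]
and note that $V$ is dense in $\mc H$.

\begin{lemma}\label{codim}
We have $V\subseteq R_{\mf m}(\mc H)$ and $\dim V/V_0\leq 2$. If $F\in V_0$, then
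$|z|\cdot[F](z)$ is bounded on $D$.
\end{lemma}
\begin{proof}
By \eqref{kernel} and $|E^\#|\leq|E|$, the continuous function $|K_w|/\mf m_E$ is bounded
on $\bb C^+\cup\bb R$. As $K_w^\#=K_{\bar w}$, this gives $V\subseteq R_{\mf m}(\mc H)$.
For $F\in V_0$ it follows that $|z|\cdot[F](z)\leq p(zF)<\infty$. Again by
\eqref{kernel}, $zK_w-\bar wK_w\in\spn\{E,E^\#\}$. So $V_0$ is the kernel of the linear
map $F\mapsto zF+V$ from $V$ to $(V+\spn\{E,E^\#\})/V$, a space of dimension at most two.
\end{proof}

\begin{proofof}{Theorem \ref{dich}}
Item $(i)$ is immediate from \eqref{point}. Assume that $\nabla_{\!\mc H}/\mf m$ is
unbounded. The functionals $F\mapsto F(z)/\mf m(z)$, $z\in D$, have norms
$\nabla_{\!\mc H}(z)/\mf m(z)$, so the Uniform Boundedness Principle yields
$R_{\mf m}(\mc H)\neq\mc H$.

\step{Step 1, There are $G\in V_0$ with $p(G)=1$ and $\|G\|_{\mc H}$ arbitrarily small}
Write $V=V_0+W$ with $\dim W\leq2$. The space $(\clos_{\mc H}V_0)+W$ is closed and
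contains $V$, hence it equals $\mc H$. Since $W\subseteq R_{\mf m}(\mc H)\neq\mc H$, some
$F\in\clos_{\mc H}V_0$ has $p(F)=\infty$. Take $F_k\in V_0$ with $F_k\to F$ in $\mc H$.
Then $\liminf_k p(F_k)\geq[F](z)$ for each $z\in D$, and so $p(F_k)\to\infty$. The
functions $G:=F_k/p(F_k)$ with large $k$ are as required.

\step{Step 2, Gliding hump}
Put $\epsilon_n:=2^{-n}\epsilon$, $n\geq1$, and $r_0:=0$. Suppose that $r_{n-1}$ has been
chosen. The function $\nabla_{\!\mc H}/\mf m$ is bounded on bounded subsets of $D$. Thus
Step 1 and \eqref{point} provide $G_n\in V_0$ with $p(G_n)=1$,
$\|G_n\|_{\mc H}\leq\epsilon_n$, and $[G_n](z)\leq\epsilon_n$ for $z\in D$,
$|z|<r_{n-1}$. By Lemma \ref{codim} there is $r_n\geq r_{n-1}+1$ such that
$[G_n](z)\leq\epsilon_n$ also for $z\in D$, $|z|\geq r_n$. The sets
$D_n:=\{z\in D:\,r_{n-1}\leq|z|<r_n\}$ partition $D$, and
\[
 [G_n]\leq\epsilon_n\ \text{ on }D\setminus D_n,\qquad \sup_{D_n}\,[G_n]=1\,.
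\]

\step{Step 3, The embedding}
For $a\in\ell^\infty$ the series $\Psi a:=\sum_n a_nG_n$ converges in $\mc H$, and
$\|\Psi a\|_{\mc H}\leq\epsilon\|a\|_\infty$. If $z\in D_n$, then
\[
 \Big|\,[\Psi a](z)-|a_n|\cdot[G_n](z)\Big|\leq\sum_{k\neq n}|a_k|\cdot[G_k](z)
 \leq\epsilon\|a\|_\infty\,.
\]
Passing to the supremum over $z\in D_n$, and then over $n$, we get
$\big|p(\Psi a)-\|a\|_\infty\big|\leq\epsilon\|a\|_\infty$. This proves $(ii)$.
\end{proofof}

\section{Geometry of $R_{\mf m}(\mc H)$ for two domains}

It remains to find out when the quotient $\nabla_{\!\mc H}/\mf m$ is bounded.

\subhead{a. The imaginary half-line.}%
In this subsection $\mc H=\mc H(E)$ and $\mf m:=\mf m_E|_{i[1,\infty)}$. Let $(w_n)$ be
the zeros of $\Theta$ in $\bb C^+$, repeated according to multiplicity; if there are only
finitely many, read $\limsup\Im w_n$ as $0$. We use the notation
\begin{gather*}
 \mt\Theta:=\limsup_{y\to\infty}\tfrac1y\log|\Theta(iy)|,\qquad
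 \dom S_{\mc H}:=\{F\in\mc H:\,zF\in\mc H\},\\
 \Gamma_\alpha:=\{z:\,\alpha\leq\arg z\leq\pi-\alpha\},\quad 0<\alpha<\tfrac\pi2\,.
\end{gather*}
The first of the following two theorems is \cite[Theorem 3.2]{BW2}, supplemented by the
condition $(iv)$. The second is \cite[Theorem 3.1]{BW2}.

\begin{theorem}\label{imag}
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)\Leftrightarrow(iv)$ hold between the
following conditions.
\begin{enumerate}[$(i)$]
\item $\mt\Theta<0$ or $\limsup_{n\to\infty}\Im w_n>0$.
\item $\liminf_{|z|\to\infty,\,\Im z\geq\delta}|\Theta(z)|=0$ for some $\delta>0$.
\item The space $\ell^\infty$ embeds bicontinuously into
 $\langle R_{\mf m}(\mc H),\|.\|_{\mf m}\rangle$, which therefore is nonseparable and
 nonreflexive.
\item $\mt\Theta<0$ or $\sum_n\Im w_n=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{hilb}
Each of the following conditions implies all the others.
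\begin{itemize}
\item[$(i)$] On $R_{\mf m}(\mc H)$, the norm $\|.\|_{\mf m}$ is equivalent to
 $\|.\|_{\mc H}$.
\item[$(i')$] $R_{\mf m}(\mc H)$ is closed in $\mc H$.
\item[$(i'')$] $R_{\mf m}(\mc H)=\mc H$.
\item[$(ii)$] For some $\varphi\in\bb R$, the function $z(e^{i\varphi}-\Theta(z))$ is
 bounded in every angle $\Gamma_\alpha$.
\item[$(ii')$] For some $\varphi\in\bb R$ and some $\alpha$, this function is bounded
 along a sequence which tends to infinity in $\Gamma_\alpha$.
\item[$(iii)$] $\mt\Theta=0$ and $\sum_n\Im w_n<\infty$.
\item[$(iii')$] $\dom S_{\mc H}$ is not dense in $\mc H$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition $(iv)$ of Theorem \ref{imag} is the negation of condition $(iii)$ of
Theorem \ref{hilb}. So $R_{\mf m}(\mc H)$ can be separable or reflexive only if it equals
$\mc H$. This answers the question in \cite[Remark 3.3]{BW2}.
\end{remark}

By \eqref{nabla}, the quotient $\nabla_{\!\mc H}/\mf m$ is bounded on $i[1,\infty)$ if and
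only if
\begin{equation}\label{julia}
 \sup_{y\geq1}\,y\big(1-|\Theta(iy)|^2\big)<\infty\,.
\end{equation}
This is the classical condition for a finite angular derivative at infinity. Its
translation into a condition on the zeros is well known, see e.g.\ \cite{AC} and
\cite[Lemma 3.4]{BW2}; we include the proof.

\begin{lemma}\label{zeros}
Condition \eqref{julia} holds if and only if $\mt\Theta=0$ and $\sum_n\Im w_n<\infty$. In
this case, $|\Theta(z)|\to1$ as $|z|\to\infty$ in each half-plane $\Im z\geq\delta>0$.
\end{lemma}
\begin{proof}
Being inner and analytic across $\bb R$, the function $\Theta$ is $e^{i\tau z}$ times a
Blaschke product, where $\tau=-\mt\Theta\geq0$. Hence
\[
 -\log|\Theta(z)|^2=2\tau\Im z+\sum_nt_n(z),\qquad
 t_n(z):=\log\Big(1+\frac{4\Im z\,\Im w_n}{|z-w_n|^2}\Big)\geq0\,.
\]
Condition \eqref{julia} means that $-y\log|\Theta(iy)|^2$ stays bounded as $y\to\infty$.
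Since $y\,t_n(iy)\to4\Im w_n$, it forces $\tau=0$ and $\sum_n\Im w_n<\infty$.

Conversely, assume these two properties and fix $\delta>0$. All but finitely many $n$
satisfy $2\Im w_n\leq\delta$. For these $n$ and $\Im z\geq\delta$ we have
$|z-w_n|\geq\frac12\Im z$, and so $t_n(z)\leq16\Im w_n/\Im z$. By dominated convergence,
$y\sum_nt_n(iy)\to4\sum_n\Im w_n$ as $y\to\infty$, and $\sum_nt_n(z)\to0$ as
$|z|\to\infty$, $\Im z\geq\delta$.
\end{proof}

\begin{proofof}{Theorem \ref{imag}}
If $(i)$ holds, then $\Theta(iy)\to0$, or some half-plane $\Im z\geq\delta>0$ contains
infinitely many zeros of $\Theta$, and these tend to infinity. This gives $(ii)$. By
Lemma \ref{zeros}, $(ii)$ implies $(iv)$, and $(iv)$ says that \eqref{julia} fails. By
Theorem \ref{dich}, the latter is equivalent to $(iii)$.
\end{proofof}

The conditions $(ii)$, $(ii')$, $(iii')$ of Theorem \ref{hilb} belong to the
Julia--Carath\'eodory theory. We treat them by weak limits of kernels, a method of
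P.\,Ahern and D.\,Clark \cite{AC} and D.\,Sarason \cite{S}. The description of
$(\dom S_{\mc H})^\perp$ obtained along the way is due to de~Branges
\cite[Theorem 29]{dB}.

\begin{proofof}{Theorem \ref{hilb}}
By Theorem \ref{dich} and Lemma \ref{zeros}, the conditions $(i'')$, \eqref{julia}, and
$(iii)$ are equivalent, and they imply $(i)$. Since $R_{\mf m}(\mc H)\supseteq V$ is dense
in $\mc H$, we have $(i')\Leftrightarrow(i'')$. Also $(i)\Rightarrow(i'')$, because an
estimate $[F](z)\leq C\|F\|_{\mc H}$ extends from $V$ to $\mc H$ by continuity. In view of
\begin{equation}\label{triv}
 1-|\Theta|^2\leq2\,|e^{i\varphi}-\Theta|\,,
\end{equation}
$(ii)$ implies \eqref{julia} as well as $(ii')$. The next two arguments complete the
proof.

\step{Each of \eqref{julia} and $(ii')$ implies $(iii')$}
In both cases there are points $z_n\to\infty$ in some $\Gamma_\alpha$ such that
$|z_n|(1-|\Theta(z_n)|^2)$ is bounded. Passing to a subsequence, assume that
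$\Theta(z_n)\to c$. By \eqref{kernel} and \eqref{nabla}, the functions
\[
 U_n:=\frac{2\pi i\,\bar z_n}{\qu{E(z_n)}}\,K_{z_n}
 =\frac{\bar z_n}{\bar z_n-z}\big(E-\qu{\Theta(z_n)}E^\#\big)
\]
are bounded in $\mc H$ and converge pointwise to $G:=E-\bar cE^\#\neq0$. Hence
$G\in\mc H$ and $U_n\to G$ weakly. For $F\in\dom S_{\mc H}$, \eqref{nabla} gives
\[
 |(F,U_n)_{\mc H}|=2\pi\Big|\frac{z_nF(z_n)}{E(z_n)}\Big|
 \leq\Big(\frac{\pi}{\Im z_n}\Big)^{1/2}\|zF\|_{\mc H}\to0\,.
\]
Thus $G\perp\dom S_{\mc H}$.

\step{$(iii')$ implies $(ii)$}
Let $G\in\mc H\setminus\{0\}$ be orthogonal to $\dom S_{\mc H}$. Suppose that a finite
combination $F\mapsto\sum_jc_jF(u_j)$ of point evaluations annihilates $E$ and $E^\#$. By
\eqref{kernel} we then have $\sum_j\bar c_j(\bar u_j-z)K_{u_j}=0$. So
$\sum_j\bar c_jK_{u_j}\in\dom S_{\mc H}$, and therefore $\sum_jc_jG(u_j)=0$. By linear
algebra, $G=\lambda E+\mu E^\#$ with constants $\lambda,\mu$. As
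$\lambda+\mu\Theta\in L^2(\bb R)$ and $|\Theta|=1$ on $\bb R$, necessarily
$|\lambda|=|\mu|$. We may thus take $G=e^{i\varphi}E-E^\#$. Now \eqref{nabla} and
\eqref{triv} yield
\[
 |e^{i\varphi}-\Theta(z)|^2=\Big|\frac{G(z)}{E(z)}\Big|^2
 \leq\|G\|_{\mc H}^2\,\frac{|e^{i\varphi}-\Theta(z)|}{2\pi\Im z},\qquad z\in\bb C^+.
\]
Hence $\Im z\cdot|e^{i\varphi}-\Theta(z)|$ is bounded in $\bb C^+$, and $(ii)$ follows.
\end{proofof}

\subhead{b. The real line.}%
The next statement is \cite[Theorem 3.10]{BW2}. The hypothesis $\dim\mc L=\infty$ is tacit
there, and is evidently necessary.

\begin{theorem}\label{real}
Suppose that $\mc L=\mc H(E_1)$ is an infinite dimensional dB-subspace of a de~Branges
space $\mc H$, and let $\mf m:=\mf m_{E_1}|_{\bb R}$. Then $\ell^\infty$ embeds
bicontinuously into $\langle R_{\mf m}(\mc H)\cap\mc L,\|.\|_{\mf m}\rangle$. Consequently,
$R_{\mf m}(\mc H)$ is nonseparable and nonreflexive.
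\end{theorem}
\begin{proof}
The normed spaces $R_{\mf m}(\mc H)\cap\mc L$ and $R_{\mf m}(\mc L)$ coincide. By
Theorem \ref{dich}, applied to $\mc L$, it suffices to rule out an estimate
$\nabla_{\!\mc L}\leq C\mf m$ on $\bb R$. We use the counting argument from
Grothendieck's theorem on subspaces of $L^p$, cf.\ \cite{G}. If the estimate holds and
$e_1,\dots,e_N\in\mc L$ are orthonormal, then Bessel's inequality gives
\[
 N=\int_{\bb R}\sum_{k=1}^N\frac{|e_k(x)|^2}{|E_1(x)|^2}\,dx
 \leq\int_{\bb R}\frac{\nabla_{\!\mc L}(x)^2}{|E_1(x)|^2}\,dx
 \leq\int_{\bb R}\frac{C^2\,dx}{1+x^2}=\pi C^2.
\]
This contradicts $\dim\mc L=\infty$.
\end{proof}

\end{document}
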